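# Orthogonal machine learning without the sparsity factor: optimal rates and a computational barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nekipelov, Semenova and Syrgkanis estimate a $k$-sparse parameter of a single-index conditional moment restriction at the rate $\sqrt{k\log p/n}+\sqrt k\,g_n^2$, where $g_n$ is the $L_2$ error of a nuisance estimate. We construct an estimator with rate $\sqrt{k\log(ep/k)/n}+g_n^2$. This rate holds in $L_1$ prediction error with no eigenvalue or growth condition, and in Euclidean norm under a small-ball condition. It is minimax optimal, and no tuning of the orthogonal Lasso attains it. Our estimator is not polynomial-time, and we prove that no statistical-query algorithm of polynomial complexity can match it.

## 1. Setting and previous results

Let $W_1,\dots,W_n$ be i.i.d. copies of $W$, and let $Z$ be a subvector of $W$. Let $\Theta=\{\theta\in\mathbb R^p:\|\theta\|_1\le R\}$, and let $\Theta_k$ consist of its elements with at most $k$ nonzero coordinates. The target $\theta_0\in\Theta_k$ satisfies
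$$\mathbb E\big[m\big(W,\Lambda(Z,g_0(Z))'\theta_0,\,g_0(Z)\big)\mid Z\big]=0 .$$
The estimate $\hat g$ of $g_0$ comes from an independent sample, on which we condition. Put $\Delta(z)=\|\hat g(z)-g_0(z)\|_1$. Our only accuracy assumption is $\mathbb E\Delta^2\le g_n^2$, where $0<g_n\le1$. Write
$$X_0=\Lambda(Z,g_0(Z)),\qquad X=\Lambda(Z,\hat g(Z)),$$
$$\bar m(z,t,\gamma)=\mathbb E[m(W,t,\gamma)\mid Z=z],\qquad \psi_z(\gamma)=\bar m(z,\Lambda(z,\gamma)'\theta_0,\gamma).$$

The following are the assumptions of [1], stated on the range of indices generated by $\Theta$.

* **(A1)** $g_0$ and $\hat g$ take values in a bounded convex set $\Gamma$. On $\Gamma$, each $\Lambda_j$ and its partial derivatives in $\gamma$ of order at most two are bounded by $U$. On $I\times\Gamma$, where $I=[-UR,UR]$, the function $m$ and its partial derivatives in $(t,\gamma)$ of order at most two are bounded by $L$.
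* **(A2)** $m(w,t,\gamma)$ is nondecreasing in $t$.
* **(A3)** $\partial_t\bar m(z,t,g_0(z))\ge B>0$ for $t\in I$.
* **(A4)** $\mathbb EX_0X_0'\succeq c_0I_p$, where $c_0>0$.

We use two forms of Neyman orthogonality.

* **(O)** $\nabla\psi_z(g_0(z))=0$ for every $z$.
* **(O′)** $\mathbb E\big[X_0\,\nabla\psi_Z(g_0(Z))'(\hat g(Z)-g_0(Z))\big]=0$.

Condition (O) implies (O′). The main theorem of [1] uses (O′), and their general construction of orthogonal moments (Theorem 3.2 there) is designed to give (O).

Constants $c,C>0$ depend only on the constants in the assumptions, and never on $n,p,k,g_n$ or $\delta$. For $\delta\in(0,1)$ put
$$r_n=\sqrt{\frac{k\log(ep/k)+\log(1/\delta)}n},\qquad \lambda_0=\sqrt{\frac{\log(2p/\delta)}n}.$$
We write $P_n$ for the sample mean and assume that the suprema below are measurable.

The *orthogonal Lasso* minimizes $P_n\ell(W,X'\theta)+\lambda\|\theta\|_1$, where $\partial_t\ell(w,t)=m(w,t,\hat g(z))$.

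### Previous results

Theorem 3.1 of [1] assumes (A1)–(A4), (O′) and the growth condition $kg_n+k^2\sqrt{\log p/n}\to0$. It shows that the orthogonal Lasso has Euclidean error
$$O_P\big(\sqrt{k\log p/n}+\sqrt k\,g_n^2\big).\tag{1}$$

Foster and Syrgkanis [2], and Liu, Cinelli and Harchaoui [3], obtain a remainder $\|\hat g-g_0\|_{\mathcal G}^2$. Its norm must be strong enough to control $\mathbb E[\Delta^2|X'\nu|]/\|X'\nu\|_{L_2}$, and in general this is the $L_4$ norm. An $L_2$ guarantee gives only $\|\Delta\|_{L_4}^2\le Cg_n$. Chakrabortty et al. [4] obtain oracle rates for missing outcomes under pointwise conditions on the nuisance estimates.

To my knowledge, the best nuisance term available from an $L_2$ guarantee is therefore $\min(\sqrt k\,g_n^2,\,g_n)$. Moment conditions on the design improve it through Hölder's inequality, down to $g_n^2\sqrt{k\wedge\log(e/g_n)}$ for sub-Gaussian designs.

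For scalar targets, the term $g_n^2$ is known to be optimal when only an $L_2$ guarantee is given [5, 6]. Gu [8] improves on the usual product rate for scalar targets by also using the learner's hypothesis class, which is not available here. Kramer, Kennedy and Opper [7] find the minimax rate for a sparse vector of treatment means, with separate nuisances for each treatment. Their nuisance term also grows with the sparsity.

## 2. New results

### The improved rate

The *tournament estimator* $\hat\theta$ is defined in Section 3. It searches a candidate set $\mathcal C\subseteq\Theta$, which may depend on the data. For Euclidean error we use a small-ball condition.

* **(SB)** $\mathbb E|X_0'\nu|\ge\kappa\|\nu\|_2$ for all $2k$-sparse $\nu$.

This holds if $\Pr(|X_0'\nu|\ge c\|\nu\|_2)\ge c$. In particular, it follows from (A4) and equivalence of the $L_2$ and $L_4$ norms of linear forms.

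**Theorem 1.** Assume (A1)–(A3) and (O). With probability at least $1-\delta$, the following statements hold whenever $\theta_0\in\mathcal C$.

(a) $\ \|X'(\hat\theta-\theta_0)\|_{L_1}\le C(r_n+g_n^2)$.

(b) Let $k_*$ be the smaller of $2k$ and the number of coordinates of $\Lambda$ that depend on $\gamma$. If $\mathcal C\subseteq\Theta_k$, (SB) holds, and $U\sqrt{k_*}\,g_n\le\kappa/2$, then
$$\|\hat\theta-\theta_0\|_2\le C(r_n+g_n^2),\qquad \|\hat\theta-\theta_0\|_1\le C\sqrt k\,(r_n+g_n^2).$$

With $\mathcal C=\Theta$, the estimator uses neither $k$ nor $g_n$. The last condition in (b) is void when $\Lambda$ does not depend on $\gamma$, and it always follows from the growth condition of [1]. The oracle rate now requires only $g_n\lesssim(k\log(ep/k)/n)^{1/4}$, whereas (1) requires $g_n\lesssim(\log p/n)^{1/4}$.

For a fair comparison, we also remove the growth condition from (1). This uses a standard localization argument of van de Geer [13].

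**Proposition 2.** Assume (A1)–(A4) and (O′). Let $\tilde\theta$ be the orthogonal Lasso, minimized over $\Theta$. For a suitable $\lambda$, with probability at least $1-\delta$,
$$\|\tilde\theta-\theta_0\|_2\le C\big(\sqrt k\,\lambda_0+\min(\sqrt k\,g_n^2,\ g_n)\big).\tag{2}$$
If also (O) holds, $X=X_0$, and $\|X'\nu\|_{L_q}\le C\sqrt q\,\|\nu\|_2$ for all $\nu$ and $q\ge2$, then the minimum can be replaced by $g_n^2\sqrt{k\wedge\log(e/g_n)}$.

One estimator can satisfy both results. Take $\mathcal C$ to be the set of points of $\Theta_k$ within the distance (2) of $\tilde\theta$. With probability at least $1-2\delta$, $\hat\theta$ then obeys Theorem 1 and twice the bound (2).

### Lower bounds

We use the partially linear model, which is the linear-link example of [1]. Let $Z=(X,\zeta)$, where $X$ has a law $\Pi$ on $[-1,1]^p$ and $\zeta$ is an independent uniform variable on $[0,1]$. Let $D,Y\in\{\pm1\}$, $R=1/16$ and $\hat g=0$. Let $\mathcal M(\Pi)$ be the set of laws for which
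$$\mathbb E[D\mid Z]=\pi_0(Z),\qquad \mathbb E[Y\mid D,Z]=(D-\pi_0(Z))X'\theta_0+q_0(Z),$$
with $\theta_0\in\Theta_k$, $|\pi_0|\le1/2$ and $\mathbb E(|\pi_0|+|q_0|)^2\le g_n^2$.

Take $g_0=(\pi_0,q_0)$, $\Lambda=x$ and $m=(d-\gamma_1)\{(d-\gamma_1)t+\gamma_2-y\}$. Then
$$\bar m=(1-\pi_0^2)(t-x'\theta_0)+(\gamma_1-\pi_0)^2t-(\gamma_1-\pi_0)(\gamma_2-q_0),$$
so (A1)–(A3) and (O) hold with absolute constants. The orthogonal loss is $\frac12(Y-DX'\theta)^2$.

Fix a seminorm $\|\cdot\|$. Let $\mathfrak R$ be the infimum of all $t$ such that some estimator has error at most $t$, with probability at least $9/10$, under every law in $\mathcal M(\Pi)$. Take $\delta=1/10$ and define
$$\omega(\varepsilon)=\sup\{\|\theta-\vartheta\|:\ \theta,\vartheta\in\Theta_k,\ \mathbb E|X'(\theta-\vartheta)|\le\varepsilon\}.$$

**Theorem 3 (minimax optimality).**

(a) For every design and every seminorm, $\omega(g_n^2)/16\le\mathfrak R\le C\,\omega(r_n+g_n^2)$. The tournament over $\Theta_k$ attains the upper bound.

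(b) Let $\Pi$ be uniform on $\{\pm1\}^p$, $k\le p/8$ and $k^2\log(ep/k)\le n$. In Euclidean norm, $\mathfrak R\asymp r_n+g_n^2$.

(c) There is a design with $\mathbb EXX'=I_p$ for which, in Euclidean norm, $\mathfrak R\ge c\min(\sqrt k\,g_n^2,\,g_n)$.

By (a), whenever $g_n^2\ge r_n$ the same estimator is optimal for every design and every norm. By (c), the condition (SB) in Theorem 1(b) cannot be replaced by (A4).

**Theorem 4 (penalized orthogonal losses are suboptimal).** Let $2\le k\le g_n^{-2}$ and $n\ge C\log(2p)/(\sqrt k\,g_n^2)^4$. There are a design satisfying (A4) and (SB) with absolute constants, and a law in $\mathcal M(\Pi)$, with the following property. With probability at least $9/10$, every $\theta\in\Theta$ whose empirical orthogonal loss is at most that of $0$ satisfies
$$\|\theta-\theta_0\|_2\ge\sqrt k\,g_n^2/64 .$$

This covers every penalty that is minimized at $0$ and every data-driven tuning, even if the support is known. For example, let $p=n$, $g_n=n^{-1/7}$ and $k=\lfloor n^{2/7}\rfloor$. All these estimators have error at least $cn^{-1/7}$, while the tournament has error $O_P(n^{-2/7})$.

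A *statistical-query (SQ) algorithm of complexity $p^a$* [17] adaptively chooses at most $p^a$ functions $\phi$ with $|\phi|\le1$. For each it receives an arbitrary number within $p^{-a}$ of $\mathbb E\phi(W)$. It may be randomized.

**Theorem 5 (computational barrier).** Let $a\ge1$ be an integer, $M=8a+4$ and $p\ge\max(30,k^4)$. Consider either of two cases.

(i) $\Pi$ is uniform on $\{\pm1\}^p$, and $s=k\wedge\lfloor\log_2g_n^{-2}\rfloor$.

(ii) $2(k+1)^Mg_n^2\le1$ and $s=k$. The design is an unknown law on $\{\pm1\}^p$ with $\mathbb EXX'=I_p$ and density at least $1/2$ relative to the uniform law.

For every SQ algorithm of complexity $p^a$, there are a law in the model and valid answers for which its Euclidean error is at least $\sqrt s\,g_n^2/(16M)$ with probability at least $1/3$.

In both cases (SB) holds by Khintchine's inequality. The tolerance $p^{-a}$ corresponds to $n=p^{2a}$ observations, from which Theorem 1 obtains error $O(g_n^2)$ once $p$ is large. In both cases the lower bound matches the Lasso's nuisance term, up to a factor depending on $a$.

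The table summarizes the nuisance terms in Euclidean norm for this model.

| Designs | Orthogonal Lasso | Minimax rate |
|---|---|---|
| (A4) only | $\min(\sqrt k\,g_n^2,\ g_n)$ | $\min(\sqrt k\,g_n^2,\ g_n)$ |
| (A4) and (SB) | $\min(\sqrt k\,g_n^2,\ g_n)$ | $g_n^2$ |
| Uniform on $\{\pm1\}^p$ | $g_n^2\sqrt{k\wedge\log(e/g_n)}$ | $g_n^2$ |

## 3. The tournament and the proof of Theorem 1

Orthogonality makes the conditional bias of the moment $O(\Delta^2)$, which has size $g_n^2$ only in $L_1$. The gradient of a loss tests this bias against $X'\nu$, whose supremum can be of order $\sqrt k\|\nu\|_2$. We test it against $\operatorname{sgn}(X'\nu)$ instead.

Sign comparisons in $L_1$ regression go back to Yatracos [9]; see also [10]. The antisymmetric min–max form follows Baraud [11]. We work with general function classes and need no smoothness.

Let $I$ be an interval. Let $\rho(w,t)$ be nondecreasing in $t\in I$ with $|\rho|\le L$, and put $\mu(z,t)=\mathbb E[\rho(W,t)\mid Z=z]$.

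The *pseudo-dimension* of a class is the largest $N$ for which there are points $(z_i,s_i)_{i\le N}$ such that $(1\{f(z_i)\ge s_i\})_{i\le N}$ takes all $2^N$ values as $f$ ranges over the class. Let $\mathcal F_j$ be countably many classes of $I$-valued functions, with pseudo-dimensions at most $d_j$, where $d_j\ge1$. Let $\mathcal F$ be their disjoint union. Choose weights $x_j$ with $\sum_je^{-x_j}\le1$. For $f\in\mathcal F_j$ set
$$\operatorname{pen}(f)=KL\sqrt{\frac{d_j+x_j+\log(1/\delta)}n},$$
where $K$ is a large absolute constant. For $\mathcal C\subseteq\mathcal F$, and with $\operatorname{sgn}0=0$, define
$$T(f,h)=P_n\Big[\operatorname{sgn}\big(f(Z)-h(Z)\big)\,\rho\Big(W,\frac{f(Z)+h(Z)}2\Big)\Big],$$
$$\Upsilon(f)=\sup_{h\in\mathcal C}\{T(f,h)+\operatorname{pen}(f)-\operatorname{pen}(h)\}.$$
The **tournament estimator** is any $\hat f\in\mathcal C$ with $\Upsilon(\hat f)\le\inf_{\mathcal C}\Upsilon+L/n$.

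**Theorem 6.** Suppose that $f_*\in\mathcal F$, $\beta>0$ and a function $b\ge0$ satisfy
$$\operatorname{sgn}(t-f_*(z))\,\mu(z,t)\ge\beta\,\big(|t-f_*(z)|\wedge1\big)-b(z)\qquad\text{for all }z\text{ and }t\in I.\tag{3}$$
Then with probability at least $1-\delta$, for every $\mathcal C$ containing $f_*$,
$$\big\|\,|\hat f-f_*|\wedge1\big\|_{L_1}\le\frac{4\,\mathbb Eb+4\operatorname{pen}(f_*)+2L/n}{\beta}.$$

*Proof.* **Step 1: monotone maps do not increase pseudo-dimension.** Let $\varphi(w,\cdot)$ be nondecreasing for each $w$. Suppose that the functions $w\mapsto\varphi(w,f(z))$ shatter $(w_i,y_i)_{i\le N}$, and choose one witness $f$ for each pattern. Let $s_i$ be the smallest value of $f(z_i)$ among the witnesses with $\varphi(w_i,f(z_i))\ge y_i$. By monotonicity, a witness satisfies $\varphi(w_i,f(z_i))\ge y_i$ exactly when $f(z_i)\ge s_i$. So the witnesses shatter $(z_i,s_i)_{i\le N}$.

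**Step 2: uniform deviations.** Write $t_*=f_*(z)$ and $A=\rho(w,(t+t_*)/2)$. Then $\operatorname{sgn}(t-t_*)A=\varphi_1(w,t)-\varphi_2(w,t)$, where
$$\varphi_1=(A+L)1\{t>t_*\}-L1\{t<t_*\},\qquad\varphi_2=L1\{t>t_*\}+(A-L)1\{t<t_*\}.$$
Both functions are nondecreasing in $t$ and bounded by $2L$.

A class of functions bounded by $2L$, with pseudo-dimension at most $d$, satisfies $\mathbb E\sup_h|P_nh-\mathbb Eh|\le CL\sqrt{d/n}$ with $C$ absolute [12, Theorems 2.6.7 and 2.14.1]. Step 1 therefore gives
$$\mathbb E\sup_{f\in\mathcal F_j}|T(f,f_*)-\mathbb ET(f,f_*)|\le2CL\sqrt{d_j/n}.$$
By McDiarmid's inequality, the supremum exceeds its mean by more than $L\sqrt{2(x_j+\log(1/\delta))/n}$ with probability at most $\delta e^{-x_j}$. Take a union bound over $j$. With probability at least $1-\delta$, the deviation is at most $\operatorname{pen}(f)$ for all $f\in\mathcal F$.

**Step 3: comparison.** Put $\mathsf d(f)=\mathbb E(|f-f_*|\wedge1)$. Applying (3) at $t=(f(z)+f_*(z))/2$ gives $\mathbb ET(f,f_*)\ge\frac\beta2\mathsf d(f)-\mathbb Eb$. On the event of Step 2,
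$$T(f,f_*)+\operatorname{pen}(f)\ge\tfrac\beta2\mathsf d(f)-\mathbb Eb\qquad\text{for all }f\in\mathcal F.\tag{4}$$
Since $T(f_*,h)=-T(h,f_*)$, (4) gives $\Upsilon(f_*)\le\mathbb Eb+\operatorname{pen}(f_*)$. Taking $h=f_*$ in $\Upsilon(\hat f)$ and using (4) again gives
$$\Upsilon(\hat f)\ge\tfrac\beta2\mathsf d(\hat f)-\mathbb Eb-\operatorname{pen}(f_*).$$
The claim follows from $\Upsilon(\hat f)\le\Upsilon(f_*)+L/n$. ∎

**Proof of Theorem 1.** Take $\rho(w,t)=m(w,t,\hat g(z))$ and $f_*=X'\theta_0$. For each nonempty $S\subseteq\{1,\dots,p\}$, let
$$\mathcal F_S=\{X'\theta:\theta\in\Theta,\ \operatorname{supp}\theta\subseteq S\},\qquad d_S=|S|,\qquad x_S=|S|\log(2ep/|S|).$$
Then $\sum_Se^{-x_S}\le\sum_{s\ge1}2^{-s}=1$. Identify $\theta$ with the element $X'\theta$ of $\mathcal F_{\operatorname{supp}\theta}$, using $S=\{1\}$ when $\theta=0$. This defines $\hat\theta$, and $\operatorname{pen}(f_*)\le Cr_n$.

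By (A1) and $\|\theta_0\|_1\le R$, the second partial derivatives of $\psi_z$ are bounded by a constant. The moment restriction gives $\psi_z(g_0(z))=0$. By (O) and Taylor's theorem,
$$|\mu(z,f_*(z))|=|\psi_z(\hat g(z))|\le C\Delta^2 .$$
By (A1) and (A3),
$$\partial_t\mu(z,t)\ge B-L\Delta\ge\frac B2-\frac{L^2}{2B}\Delta^2.\tag{5}$$
Since $I$ is bounded, integration gives
$$\operatorname{sgn}(t-f_*)\,\mu(z,t)\ge\frac B2|t-f_*|-C\Delta^2.\tag{6}$$
Thus (3) holds with $\mathbb Eb\le Cg_n^2$. Part (a) follows from Theorem 6, because $|X'(\hat\theta-\theta_0)|\le2UR$.

For (b), the vector $\nu=\hat\theta-\theta_0$ is $2k$-sparse, so $|(X-X_0)'\nu|\le U\Delta\sqrt{k_*}\|\nu\|_2$. Hence
$$\|X'\nu\|_{L_1}\ge(\kappa-U\sqrt{k_*}\,g_n)\|\nu\|_2\ge\kappa\|\nu\|_2/2 .$$
Now use (a) and $\|\nu\|_1\le\sqrt{2k}\|\nu\|_2$. ∎

## 4. Proof of Proposition 2

For $\nu\in\Theta-\theta_0$, let $F(\nu)=\mathbb E[\ell(W,X'(\theta_0+\nu))-\ell(W,X'\theta_0)]$, and let $\hat F$ be its sample version.

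**Lemma 7.** Let $\ell(w,\cdot)$ be convex and $L$-Lipschitz on $I$, and let $\|X\|_\infty\le U$. Suppose that $\alpha>0$ and a function $N(\nu)\ge\|\nu\|_2$ satisfy
$$F(\nu)\ge\alpha N(\nu)^2-\epsilon\|\nu\|_1-\eta^2\qquad\text{on }\Theta-\theta_0 .$$
If $\lambda\ge2\epsilon+CLU\lambda_0$, then with probability at least $1-\delta$ the Lasso error $\tilde\nu$ satisfies
$$\alpha N(\tilde\nu)^2+\lambda\|\tilde\nu\|_1\le4H,\qquad H:=\eta^2+2k\lambda^2/\alpha .$$

*Proof.* Put $\varrho=8H/\lambda$. Symmetrization, the contraction inequality and Hoeffding's maximal inequality give
$$\mathbb E\sup_{\|\nu\|_1\le\varrho}|\hat F-F|\le4LU\varrho\sqrt{2\log(2p)/n}.$$
The summands are bounded by $LU\varrho$. By McDiarmid's inequality, with probability at least $1-\delta$ the supremum is at most $\lambda\varrho/8=H$.

On this event, consider any $\nu$ with $\|\nu\|_1\le\varrho$ whose penalized objective is at most that of $\nu=0$. Let $S=\operatorname{supp}\theta_0$. Then $F(\nu)\le H+2\lambda\|\nu_S\|_1-\lambda\|\nu\|_1$, so
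$$\alpha N^2+\tfrac\lambda2\|\nu\|_1\le H+\eta^2+2\lambda\sqrt k\,N\le2H+\tfrac\alpha2N^2 .$$
This is the claimed inequality for $\nu$, and it implies $\|\nu\|_1\le\varrho/2$.

If $\|\tilde\nu\|_1>\varrho$, convexity lets us apply this to $\varrho\tilde\nu/\|\tilde\nu\|_1$, a contradiction. So it applies to $\tilde\nu$. ∎

To prove the proposition, write
$$F(\nu)=\mathbb E[\psi_Z(\hat g(Z))X]'\nu+\mathbb E\int_0^{X'\nu}\{\mu(Z,f_*+s)-\mu(Z,f_*)\}\,ds .$$
Expand $\psi_z(\gamma)\Lambda_j(z,\gamma)$ around $g_0(z)$. By (O′), the first term is at least $-Cg_n^2\|\nu\|_1$. By (5), the second is at least $\frac12\mathbb E[(B/2-C\Delta^2)(X'\nu)^2]$. We also have
$$(X'\nu)^2\ge\tfrac12(X_0'\nu)^2-U^2\Delta^2\|\nu\|_1^2,\qquad|X'\nu|\le U\|\nu\|_1,\qquad\|\nu\|_1\le2R .$$
Therefore
$$F(\nu)\ge\tfrac B8\,\mathbb E(X_0'\nu)^2-Cg_n^2\|\nu\|_1 .$$
Apply Lemma 7 with $N^2=\mathbb E(X_0'\nu)^2/c_0$. The choice $(\epsilon,\eta^2)=(Cg_n^2,0)$ gives the term $\sqrt k\,g_n^2$. The choice $(\epsilon,\eta^2)=(0,2RCg_n^2)$ gives the term $g_n$. This proves (2).

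Under the additional assumptions, (6) gives $F(\nu)\ge\frac B4\mathbb E(X'\nu)^2-C\,\mathbb E[\Delta^2|X'\nu|]$. Since $\Delta$ is bounded, Hölder's inequality with $q=2\log(e/g_n)$ yields
$$\mathbb E[\Delta^2|X'\nu|]\le Cg_n^{2-2/q}\sqrt q\,\|\nu\|_2\le C'g_n^2\sqrt q\,\|\nu\|_2 .$$
So Lemma 7 also applies with $\epsilon=0$ and $\eta=Cg_n^2\sqrt{\log(e/g_n)}$. ∎

## 5. Proofs of the lower bounds

For a function $\tau$ with $|\tau|\le1$, let $Q_\tau$ be the law with $X\sim\Pi$, an independent uniform $\zeta$, and
$$\Pr(D=d,Y=y\mid Z)=\tfrac14\{1+\tau(X)dy\}.$$
The next lemma shows that an $L_2$ nuisance error of size $g_n$ can imitate any bounded misspecification of $L_1$ size $cg_n^2$. The random-sign device comes from [14, 5].

**Lemma 8.** Let $\theta\in\Theta_k$ and $\tau(x)=x'\theta+b(x)$, where $|b|\le1/16$ and $\mathbb E|b|\le g_n^2/16$. Put $u=\sqrt{|b|}$ and $v=u\cdot(x'\theta+\operatorname{sgn}b)$. For $\sigma:[0,1]\to\{\pm1\}$, define $P_\sigma$ by
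$$\Pr(D=d,Y=y\mid Z)=\tfrac14\{1+\sigma(\zeta)(ud+vy)+\tau dy\}.$$
Then $P_\sigma\in\mathcal M(\Pi)$, with parameter $\theta$. If $\sigma$ takes independent uniform signs on $J$ intervals of equal length, then the mixture $\mathbb E_\sigma P_\sigma^n$ is within total variation distance $n^2/J$ of $Q_\tau^n$.

*Proof.* We have $|u|\le1/4$, $|v|\le17/64$ and $|\tau|\le1/8$, so the probabilities are positive. Also $\pi_0=\sigma u$ and $q_0=\sigma v$, so $\mathbb E(|\pi_0|+|q_0|)^2\le9\,\mathbb E|b|\le g_n^2$. Next,
$$\operatorname{Cov}(D,Y\mid Z)=\tau-uv=(1-u^2)X'\theta=\operatorname{Var}(D\mid Z)\,X'\theta .$$
Since $D$ is binary, this gives the required regression.

With probability at least $1-n^2/J$, the $\zeta_i$ fall in distinct intervals. The signs $\sigma(\zeta_i)$ are then independent, and averaging over them gives the conditional law under $Q_\tau^n$. ∎

### Proof of Theorem 3

(a) Scaling both vectors shows that $\omega(t\varepsilon)\le t\,\omega(\varepsilon)$ for $t\ge1$. The upper bound now follows from Theorem 1(a).

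For the lower bound, take $\theta,\vartheta\in\Theta_k$ with $\mathbb E|X'(\theta-\vartheta)|\le g_n^2/8$, and let $\tau=x'(\theta+\vartheta)/2$. Lemma 8 applies to both parameters with this same $\tau$. As $J\to\infty$, the total variation distance between the two mixtures tends to zero. So no estimator has error below $\|\theta-\vartheta\|/2$ with probability $9/10$ under both. Hence $\mathfrak R\ge\omega(g_n^2/8)/2\ge\omega(g_n^2)/16$.

(b) Khintchine's inequality gives $\mathbb E|X'\nu|\ge\|\nu\|_2/\sqrt3$, so $\omega(\varepsilon)\le\sqrt3\,\varepsilon$. The pair $(g_n^2/16,0,\dots,0)$ and $0$ shows that $\omega(g_n^2)\ge g_n^2/16$. It remains to prove the classical bound $\mathfrak R\ge cr_n$.

By the sparse Varshamov–Gilbert lemma [16], there are $N\ge2$ binary vectors of weight $k$, with pairwise Hamming distances at least $k/2$ and $\log N\ge\frac k8\log(1+\frac p{2k})$. Multiply them by $h=c_1\sqrt{\log(ep/k)/n}$. For small $c_1$, the resulting vectors $\theta$ lie in $\Theta_k$ and satisfy
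$$\mathrm{KL}(Q_{x'\theta}^n\,\|\,Q_0^n)\le n\,\mathbb E(X'\theta)^2=nkh^2\le0.01\log N .$$
These vectors and $0$ are $h\sqrt{k/2}$-separated. By [15, Theorem 2.5], every estimator errs by at least half this distance, with probability at least $1/4$, at one of them.

(c) Let $s$ be the largest power of two not exceeding $k\wedge g_n^{-2}$. Let the first $s$ coordinates of $X$ be a uniformly chosen row of the Sylvester–Hadamard matrix, and let the others be independent uniform signs. Then $\mathbb EXX'=I_p$.

One row sums to $s$ and the others sum to $0$. So $\theta=(g_n^2/16)\mathbf 1_{\{1,\dots,s\}}\in\Theta_k$ has $\mathbb E|X'\theta|=g_n^2/16$, and $\omega(g_n^2)\ge\sqrt s\,g_n^2/16$. Apply (a). ∎

### Proof of Theorem 4

Let $S=\{1,\dots,k\}$. With probability $1-1/k$, draw $X$ uniformly from $\{\pm1\}^p$. Otherwise give the coordinates in $S$ one common uniform sign, and give the others independent uniform signs.

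The matrix $\Sigma=\mathbb EXX'$ has eigenvalues in $[1/2,2]$, and $\Sigma\mathbf 1_S=(2-1/k)\mathbf 1_S$. Khintchine's inequality gives $\mathbb E|X'\nu|\ge\|\nu\|_2/4$ for all $\nu$.

Let $\chi(x)=\pm1$ if all coordinates of $x$ in $S$ equal $\pm1$, and let $\chi(x)=0$ otherwise. Then $\mathbb E|\chi|\ge1/k$. Put
$$b=\frac{g_n^2\,\chi}{16\,\mathbb E|\chi|},\qquad\theta_0=-\frac{g_n^2}{16(2-1/k)}\mathbf 1_S .$$
Since $kg_n^2\le1$, Lemma 8 applies. Take $\sigma\equiv1$. Then
$$\mathbb E[DYX]=\Sigma\theta_0+\mathbb E[Xb]=0,\qquad\|\theta_0\|_2\ge\sqrt k\,g_n^2/32 .$$

If the empirical loss of $\theta$ is at most that of $0$, then $\frac12\theta'P_n[XX']\theta\le\theta'P_n[DYX]$. By Hoeffding's inequality, with probability at least $9/10$ all entries of $P_n[XX']-\Sigma$ and $P_n[DYX]$ are at most $C\sqrt{\log(2p)/n}$ in absolute value. Since $\|\theta\|_1\le1$, this gives $\|\theta\|_2^2\le C'\sqrt{\log(2p)/n}$. By the condition on $n$, $\|\theta\|_2\le\sqrt k\,g_n^2/64$. The triangle inequality finishes the proof. ∎

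### Proof of Theorem 5

We hide the parameter from all low-degree moments, following the strategy of [18]. A related barrier for contaminated responses appears in [19]. Averaging Riesz products to isolate the linear part is Pisier's device from the study of the Rademacher projection.

Assume $s\ge1$. Let $\mathbb E_0$ denote expectation when $X,\zeta,D,Y$ are independent and uniform. Write $\chi_A(x)=\prod_{j\in A}x_j$.

**Step 1: construction.** Bernstein's inequality states that $|P'(0)|\le M\max_{[-1,1]}|P|$ for polynomials of degree at most $M$. By the Hahn–Banach and Riesz theorems, there is a signed measure $w$ on $[-1,1]$, of total variation at most $M$, such that $\int t^l\,dw=1\{l=1\}$ for $0\le l\le M$. For a set $S$ of size $s$, define
$$h(x)=\int\prod_{j\in S}(1+tx_j)\,dw(t),\qquad H(x)=\int\prod_{j\in S}(1+tx_j)\,d|w|(t).$$
The product is nonnegative and equals $\sum_{A\subseteq S}t^{|A|}\chi_A$. Hence:

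* $|h|\le H\le M2^s$ and $\mathbb E_0H\le M$.
* All Fourier coefficients of $h$ and $H$ are at most $M$ in absolute value.
* $h-\sum_{j\in S}x_j$ contains only characters of degree greater than $M$.

In case (i), put $f=1$. In case (ii), let $H^{\le M}$ be the part of $H$ of degree at most $M$. Then $|H^{\le M}|\le M(s+1)^M$, and we put
$$f=1+\frac{H-H^{\le M}}{2M(s+1)^M}\ \ge\ \frac12+\frac{H}{2M(s+1)^M}.$$
In both cases $f$ is a probability density on the cube, with the same moments of degree at most $M$ as the uniform law. It also satisfies $H\le Mf/g_n^2$. Let $\Pi$ have density $f$.

For $\xi\in\{\pm1\}$ and $\epsilon=g_n^2/(16M)$, set
$$\theta=\xi\epsilon\mathbf 1_S,\qquad b=-\xi\epsilon h/f .$$
Then $|b|\le1/16$ and $\mathbb E_\Pi|b|=\epsilon\,\mathbb E_0|h|\le g_n^2/16$. Also $\theta\in\Theta_k$, because $s\le g_n^{-2}$. Lemma 8 gives a law $P=P_{S,\xi,\sigma}$ in $\mathcal M(\Pi)$. Its density relative to the uniform law is
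$$1+(f-1)+f\tau\,dy+\sigma(\zeta)f\,(ud+vy),\tag{7}$$
where
$$f\tau=\xi\epsilon\Big[(f-1)\sum_{j\in S}x_j-\Big(h-\sum_{j\in S}x_j\Big)\Big].$$
Both $f-1$ and $f\tau$ are combinations of characters $\chi_A$ with $A\subseteq S$ and $|A|\ge M$. Their coefficients are at most $1$ in absolute value. For $f\tau$, this follows from $\epsilon(s+M)\le1$.

**Step 2: one query.** Draw $S$ and $\xi$ uniformly, and draw $\sigma$ as in Lemma 8 with $J=p^M$. Let $G$ be $f-1$ or $f\tau$, and let $\varphi$ be a fixed function on the cube with $|\varphi|\le1$. We have $\Pr(A\subseteq S)\le(s/p)^{|A|}$. The Cauchy–Schwarz inequality and Parseval's identity give
$$\mathbb E\,|\mathbb E_0[G\varphi]|\le\sum_{l\ge M}\binom sl^{1/2}\Big(\mathbb E\sum_{A\subseteq S,\,|A|=l}\hat\varphi(A)^2\Big)^{1/2}\le\sum_{l\ge M}\Big(\frac{s^2}p\Big)^{l/2}\le2p^{-M/4}.$$

For a fixed query $\phi$, apply this bound to $\varphi=\mathbb E_0[\phi\mid X]$ and to $\varphi=\mathbb E_0[DY\phi\mid X]$. This controls the second and third terms of (7). Given $(S,\xi)$, the last term contributes a sum of $J$ independent signs with coefficients at most $1/J$ in absolute value. Its mean absolute value is at most $J^{-1/2}$. Thus
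$$\mathbb E\,|\mathbb E_P\phi-\mathbb E_0\phi|\le5p^{-M/4}=5p^{-2a-1}.$$

**Step 3: adaptive queries.** Run the algorithm with the answers $\mathbb E_0\phi$. Its queries and output are then independent of $(S,\xi,\sigma)$. By Markov's inequality and a union bound, all these answers are valid for $P$ with probability at least $1-5/p\ge5/6$.

The two values of $\xi$ give parameters at distance $2\epsilon\sqrt s$. So the output is at distance at least $\epsilon\sqrt s$ from $\theta$ with probability at least $1/2$.

Both events occur with probability at least $1/3$, and hence they do so for some fixed $(S,\xi,\sigma)$. The oracle that answers $\mathbb E_0\phi$ whenever this is valid, and $\mathbb E_P\phi$ otherwise, proves the theorem. ∎

## 6. The partially linear logistic model

The leading example of [1] has a binary outcome, the logistic link $G$, and
$$\mathbb E[Y\mid D,X]=G\big((D-\pi_0(X))X'\theta_0+q_0(X)\big),\qquad\pi_0(X)=\mathbb E[D\mid X].$$
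Suppose that $\|\hat\pi-\pi_0\|_{L_2}+\|\hat q-q_0\|_{L_2}\le\varepsilon_n\le1$. The orthogonal moment needs a preliminary estimate of $\theta_0$. For this reason, Corollary 4.1 of [1] gives the rate
$$\sqrt{k\log p/n}+k^{5/2}\big(\varepsilon_n^2+\log p/n\big).$$
Under overlap, the whole factor $k^{5/2}$ can be removed.

**Corollary 9.** Suppose that $D$, $\|X\|_\infty$, $q_0$, $\hat\pi$ and $\hat q$ are bounded, $\theta_0\in\Theta_k$, $\mathbb EXX'\succeq c_0I_p$ and $\operatorname{Var}(D\mid X)\ge B$. There is an estimator such that, with probability at least $1-2\delta$,
$$\|X'(\hat\theta-\theta_0)\|_{L_1}\le C(\sqrt k\,\lambda_0+\varepsilon_n^2).$$
If $X$ satisfies (SB), the same bound holds for $\|\hat\theta-\theta_0\|_2$.

*Proof.* Take $Z=X$. For a weight $V(d,x)$ bounded above and away from zero, let
$$\rho(w,t)=(d-\hat\pi)\,\{G((d-\hat\pi)t+\hat q)-y\}/V .$$
This function is bounded and nondecreasing in $t$, and $\partial_t\mu\ge c$ on $I$.

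Let $V_0$ be $G'$ evaluated at the true index, and let $\Xi=(\pi_0-\hat\pi)X'\theta_0+\hat q-q_0$. Then $\Xi$ is a bounded function of $X$, and $\|\Xi\|_{L_2}\le C\varepsilon_n$. Taylor's theorem gives
$$\mu(X,X'\theta_0)=\Xi\,\big\{\pi_0-\hat\pi+\mathbb E[(D-\hat\pi)(V_0/V-1)\mid X]\big\}+O(\Xi^2).\tag{8}$$

On the first half of the sample, run the Lasso with $V=1$. By (8), $F(\nu)\ge c\|X'\nu\|_{L_2}^2-C\varepsilon_n\|X'\nu\|_{L_2}$. Lemma 7, with $\epsilon=0$ and $\eta=C\varepsilon_n$, gives $\|X'(\tilde\theta-\theta_0)\|_{L_2}\le C(\sqrt k\lambda_0+\varepsilon_n)$. Hence $\hat V=G'((d-\hat\pi)x'\tilde\theta+\hat q)$ satisfies $\|\hat V-V_0\|_{L_2}\le C(\sqrt k\lambda_0+\varepsilon_n)$.

On the second half, run the tournament over $\Theta_k$ with $V=\hat V$. Condition (3) holds with $b=|\mu(X,X'\theta_0)|$. By (8) and the Cauchy–Schwarz inequality, $\mathbb Eb\le C\varepsilon_n(\varepsilon_n+\sqrt k\lambda_0)$. Theorem 6 and $r_n\le C\sqrt k\lambda_0$ give the $L_1$ bound, and (SB) converts it to the Euclidean bound. ∎

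## References

1. D. Nekipelov, V. Semenova, V. Syrgkanis. Regularised orthogonal machine learning for nonlinear semiparametric models. *Econometrics Journal*, 2022.
2. D. Foster, V. Syrgkanis. Orthogonal statistical learning. *Annals of Statistics*, 2023. arXiv:1901.09036.
3. L. Liu, C. Cinelli, Z. Harchaoui. Orthogonal statistical learning with self-concordant loss. arXiv:2205.00350.
4. A. Chakrabortty, J. Lu, T. T. Cai, H. Li. High dimensional M-estimation with missing outcomes: a semi-parametric framework. arXiv:1911.11345.
5. S. Balakrishnan, E. Kennedy, L. Wasserman. The fundamental limits of structure-agnostic functional estimation. Preprint, 2023.
6. J. Jin, V. Syrgkanis. Sharp structure-agnostic lower bounds for general linear functional estimation. arXiv:2512.17341.
7. P. Kramer, E. Kennedy, I. Opper. Causal inference with high-dimensional treatments. arXiv:2602.21423.
8. Y. Gu. Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.
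9. Y. Yatracos. A regression type problem. *Annals of Statistics*, 1989.
10. N. Hengartner, M. Wegkamp. Estimation and selection procedures in regression: an $L_1$ approach. *Canadian Journal of Statistics*, 2001.
11. Y. Baraud. Tests and estimation strategies associated to some loss functions. *Probability Theory and Related Fields*, 2021.
12. A. van der Vaart, J. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
13. S. van de Geer. High-dimensional generalized linear models and the lasso. *Annals of Statistics*, 2008.
14. J. Robins, E. Tchetgen Tchetgen, L. Li, A. van der Vaart. Semiparametric minimax rates. *Electronic Journal of Statistics*, 2009.
15. A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
16. P. Rigollet, J.-C. Hütter. *High-Dimensional Statistics*, Chapter 4. Lecture notes, 2023.
17. M. Kearns. Efficient noise-tolerant learning from statistical queries. *Journal of the ACM*, 1998.
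18. I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*, 2017.
19. I. Diakonikolas, C. Gao, D. Kane, A. Pensia, D. Xie. Robust regression with adaptive contamination in response: optimal rates and computational barriers. arXiv:2604.04228.
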